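\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Background-Free Dipole-Induced Spin Texture in a Bose-Einstein
Condensate Driven by an Asymmetric ac Field Gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that the dipole-induced spin texture of a spinor Bose-Einstein condensate can be generated without the spin current that competes with it in a static field gradient.
The spins are twisted back and forth with period $T$, using a waveform that has zero mean but unequal positive and negative excursions.
We prove that, without the dipolar interaction, the part of the longitudinal magnetization that is odd in the waveform is $O(T^2)$ after whole periods.
This holds for asymmetric traps and inhomogeneous static fields, and for any quadratic Zeeman shift, scattering lengths, and initial spin state.
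The dipolar signal survives as $T\to0$, can approach the largest value attainable with a static helix, and is obtained in closed form for an elongated condensate.
The signal-to-background ratio can thus be made arbitrarily large, whereas at the onset in a static gradient it is fixed by the cloud and is about one for the existing $^{87}$Rb experiment.
\end{abstract}

\maketitle

The long range of the dipolar force lets a weak interaction organize matter over large distances.
It sets the size of domain patterns in magnetic films \cite{Seul}.
In nuclear magnetic resonance it gives rise to multiple echoes once a field gradient has wound the magnetization into a helix \cite{Deville,Warren}.

In Bose-Einstein condensates (BECs) of chromium and the lanthanides, the magnetic dipole-dipole interaction (MDDI) is strong enough to govern the shape and stability of the gas \cite{Chomaz}.
For alkali atoms it is much weaker than the contact and Zeeman energies, and its effects have to be separated from theirs.
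Kawaguchi, Saito, and Ueda proposed to do this by following the precession of a tilted spin as a function of the tilt angle \cite{Kawaguchi}.
They derived the initial precession rate, neglecting the quadratic Zeeman effect, and checked numerically that no texture forms without the MDDI.

Eto, Saito, and Hirano observed a dipole-induced texture in a spin-2 $^{87}$Rb BEC twisted by a static field gradient \cite{Eto}.
The gradient also drives a spin current, which changes the same observable, so the dipolar part was identified by comparing simulations with and without the MDDI.
Later work treated the dipolar gap and mass of magnons \cite{Marti,Saito}, gradient-driven spin modes \cite{Lepoutre}, and spontaneous spirals in strongly dipolar mixtures \cite{Scheiermann}.
The spin current can be suppressed by $\pi$ pulses \cite{EtoPulse}.
However, as we show below, a symmetric twist that cancels the current cancels the dipolar torque as well.

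In this Letter, we show how to remove the spin current and keep the dipolar torque.
The current is linear in the wave number of the helix, whereas the torque is not.
An asymmetric periodic twist of zero mean therefore averages away only the former.
We prove this for the full three-dimensional Gross-Pitaevskii (GP) equation, calculate the resulting texture, and extend the argument to thermal many-body states.
The work is analytical, and no experiment or simulation is reported.

The method draws on known ideas.
Modulated gradients can reshape long-range exchange between pinned spins \cite{Lee}, asymmetric forcing makes lattice tunneling amplitudes complex \cite{Struck}, and Dzyaloshinskii-Moriya couplings can be engineered in Rydberg arrays \cite{Nishad}.
The new point is that, for mobile atoms, a twist of zero mean makes the dipolar energy chiral while leaving the kinetic and contact energies nonchiral.

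We consider $N$ atoms of mass $M$ and spin $F$ in a bias field along $z$, with the MDDI averaged over the Larmor precession \cite{Giovanazzi,Kawaguchi}.
In the frame rotating at the Larmor frequency, the GP equation $i\hbar\partial_t\psi=\delta E/\delta\psi^\dagger$ follows from
\begin{align}
E={}&\int d\bm r\,\psi^\dagger\Big[-\frac{\hbar^2\nabla^2}{2M}+V+qS_z^2
+(\beta+\hbar\gamma Gz)S_z\Big]\psi\nonumber\\
&+E_{\rm s}+\frac C2\iint d\bm r\,d\bm r'\,W
\Big(f_zf_z'-\frac12\bm f_\perp\cdot\bm f_\perp'\Big).
\label{E}
\end{align}
Here $V(\bm r)$ is the trap, $q$ is the quadratic Zeeman energy, $\beta(\bm r)$ is any static inhomogeneity of the linear Zeeman energy, and $G(t)$ is the applied gradient.
The constants are $\gamma=g_F\mu_B/\hbar$ and $C=\mu_0(g_F\mu_B)^2/4\pi$.
The spin density is $\bm f=\psi^\dagger\bm S\psi$, and a prime on a field means its value at $\bm r'$.
The $s$-wave energy $E_{\rm s}$ is local, quartic, and invariant under spin rotations.
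The kernel, evaluated at $\bm r-\bm r'$ in Eq.~(\ref{E}), and its Fourier transform are
\begin{equation}
W(\bm r)=\frac{1-3z^2/r^2}{r^3},\qquad
\hat W(\bm p)=\frac{8\pi}{3}-4\pi\frac{p_\perp^2}{p^2}.
\label{W}
\end{equation}

We remove the applied gradient by writing $\psi=e^{-ik(t)zS_z}\chi$, with $\dot k=\gamma G$.
This changes neither the component densities nor $f_z$, and it leaves $E_{\rm s}$ invariant because $E_{\rm s}$ is local.
From now on $\bm f=\chi^\dagger\bm S\chi$ and $\zeta=z-z'$.
The energy that generates the motion of $\chi$ is
\begin{align}
E_k={}&\int d\bm r\,\chi^\dagger\Big[\frac{\hbar^2}{2M}(-i\nabla-k\hat zS_z)^2\nonumber\\
&\qquad\qquad+V+\beta S_z+qS_z^2\Big]\chi+E_{\rm s}\nonumber\\
&+\frac C2\iint d\bm r\,d\bm r'\,W\Big[f_zf_z'
-\frac{\cos k\zeta}{2}\,\bm f_\perp\cdot\bm f_\perp'\nonumber\\
&\qquad\qquad-\frac{\sin k\zeta}{2}\,(\bm f\times\bm f')_z\Big].
\label{Ek}
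\end{align}

Let us first see why a static gradient mixes two effects.
The transversely polarized state is $\chi=\phi(\bm r)\xi$, where $\phi$ is real, $\rho=\phi^2$, $S_x\xi=F\xi$, and $\xi^\dagger\xi=1$.
Since $\xi^\dagger S_z^2\xi=F/2$, the kinetic term gives it a spin current $-\hbar kF\rho\hat z/2M$.
The dipolar term exerts the torque $\bm b\times\bm f/\hbar$, where
\begin{equation}
b_x+ib_y=-\frac C2\int d\bm r'\,We^{-ik\zeta}(f_x'+if_y').
\label{b}
\end{equation}
All other terms conserve $f_z$ locally.
In this state, therefore,
\begin{align}
\partial_tf_z&=\frac{\hbar kF}{2M}\partial_z\rho+\tau_k(\bm r),\label{rate}\\
\tau_k(\bm r)&=-\frac{CF^2}{2\hbar}\rho(\bm r)\int d\bm r'\,W\rho'\sin k\zeta .
\label{tau}
\end{align}
The spin displacement $Z=\int zf_z\,d\bm r$ changes at the rate $-\hbar kFN/2M+\mathcal J(k)$, where symmetrizing in $\bm r$ and $\bm r'$ gives
\begin{equation}
\mathcal J(k)=-\frac{CF^2}{4\hbar}\iint d\bm r\,d\bm r'\,W\rho\rho'\,\zeta\sin k\zeta .
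\label{J}
\end{equation}

For a static gradient, $k=\gamma Gt$.
Take $\beta=0$.
At $G=0$ the state and the energy are invariant under a $\pi$ spin rotation about $x$, so $f_z$ stays zero.
The gradient changes $\chi$ only at order $t^2$.
To order $t$, the rate $\dot Z$ thus comes from the explicit dependence on $k$ alone, and
\begin{equation}
Z=\frac{\hbar FN\gamma G}{4M}(\Lambda-1)t^2+O(t^3),\quad
\Lambda=\frac{2M}{\hbar FN}\frac{d\mathcal J}{dk}\Big|_{0}.
\label{static}
\end{equation}
The initial ratio $\Lambda$ of dipolar signal to background does not depend on $G$.

To evaluate $\Lambda$ for a Thomas-Fermi (TF) cloud with radii $(\kappa R,\kappa R,R)$, we rescale the cloud to the unit ball.
The scaled separation of two atoms then has a uniformly distributed direction, and its inverse length has the mean $10/7$.
Let $u$ be its direction cosine along $z$ and $D=\kappa^2+(1-\kappa^2)u^2$.
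We find
\begin{align}
\Lambda&=\frac57\,\frac{MC}{\hbar^2}\,\frac{FN}{R}\,A(\kappa),\label{Lambda}\\
A(\kappa)&=\int_0^1du\Big(\frac{3u^4}{D^{5/2}}-\frac{u^2}{D^{3/2}}\Big)
=\frac{(3-\epsilon^2)\,{\rm artanh}\,\epsilon-3\epsilon}{\epsilon^5},\nonumber
\end{align}
with $\epsilon^2=1-\kappa^2$.
In Ref.~\cite{Eto}, $F=2$, $N=3.9\times10^5$, and $\kappa=1/6$.
A scattering length of 99 Bohr radii gives $R=33$ $\mu$m.
With $MC/\hbar^2=0.028$ nm and $A=2.2$, we obtain $\Lambda\approx1$, so the two mechanisms are about equally strong in that experiment.
In a fixed trap $\Lambda\propto N^{4/5}$, and it falls to about $0.06$ for $10^4$ atoms.

We now describe the protocol.
After the state is prepared, the twist $k(t)$ follows a bounded, piecewise continuous waveform of period $T$ with
\begin{equation}
\langle k\rangle=0,\qquad k(T-t)=k(t),
\label{wave}
\end{equation}
where $\langle\cdots\rangle$ is the average over one period.
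Jumps of $k$, including the one at $t=0$, are made by short gradient pulses, across which $\chi$ is continuous.
The limit $T\to0$ is taken with the shape and amplitude of the waveform fixed.
The experiment is run with $k(t)$ and with $-k(t)$, and the signal is
\begin{equation}
\Delta(\bm r,t)=\tfrac12\big\{f_z[k]-f_z[-k]\big\}.
\label{Delta}
\end{equation}
If $\beta=0$ and the initial state is $\phi\xi$, the $\pi$ spin rotation about $x$ maps one run onto the other.
Then $\Delta=f_z$, and a single run suffices.

Averaging Eq.~(\ref{Ek}) over a period gives
\begin{align}
\bar E={}&\int d\bm r\,\chi^\dagger\Big[-\frac{\hbar^2\nabla^2}{2M}+V+\beta S_z+\bar qS_z^2\Big]\chi+E_{\rm s}\nonumber\\
&+\frac C2\iint d\bm r\,d\bm r'\,W\Big[f_zf_z'
-\frac{\langle\cos k\zeta\rangle}{2}\bm f_\perp\cdot\bm f_\perp'\nonumber\\
&\qquad\qquad-\frac{\langle\sin k\zeta\rangle}{2}(\bm f\times\bm f')_z\Big],
\label{Ebar}
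\end{align}
with $\bar q=q+\hbar^2\langle k^2\rangle/2M$.
The term that drove the spin current has disappeared.
Only the last term, a long-range Dzyaloshinskii-Moriya coupling proportional to $C$, distinguishes $k(t)$ from $-k(t)$.
It vanishes if the values of $k$ are distributed symmetrically about zero.
This is the case for a sinusoidal gradient, and for evenly spaced $\pi$ pulses that cancel the current in a static gradient.

We next prove that $\bar E$ describes the driven system.
Let $V$ and $\beta$ be smooth, with bounded derivatives of second and higher order.
Let $\bar\chi$ be a smooth, rapidly decreasing solution of the GP equation of $\bar E$ on $0\le t\le t_*$.
We use the norm $\|\chi\|=\sum_{|a|+|a'|\le2}\|\bm r^a\partial^{a'}\chi\|_{L^2}$, which controls both $Z$ and the pointwise values of $f_z$.
The claim is that, for small $T$, the driven solution with the same initial value exists up to $t_*$ and satisfies
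\begin{equation}
\|\chi(t)-\bar\chi(t)\|\le
\begin{cases}
cT&\text{for all }t\le t_*,\\
cT^2&\text{for }t=nT\le t_*,
\end{cases}
\label{avg}
\end{equation}
where $n$ is an integer and $c$ denotes constants independent of $T$.

The proof follows the method of averaging \cite{Sanders}.
Write the driven equation as $\partial_t\chi=X(t/T,\chi)$, and let $\bar X$ be the average of $X(s,\cdot)$ over $s$.
The map $X$ is even and 1-periodic in $s$.
It is a polynomial in $(\chi,\chi^*)$ that preserves smooth, rapidly decreasing functions, with bounds uniform in $s$.
Denoting the real derivative with respect to $\chi$ by $\mathsf D$, define
\begin{align}
Y_1(s,\chi)&=\int_0^sds'\,(X-\bar X),\nonumber\\
Y_2(s,\chi)&=\int_0^sds'\,\big[(\mathsf DX)Y_1-(\mathsf DY_1)\bar X\big].
\end{align}
The function $Y_1$ is periodic and odd in $s$.
The integrand of $Y_2$ is then periodic and odd, so $Y_2$ is also periodic.
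Both vanish at integer $s$.
Set
\begin{equation}
\chi_{\rm a}=\bar\chi+TY_1(t/T,\bar\chi)+T^2Y_2(t/T,\bar\chi).
\end{equation}
Both $\partial_t\chi_{\rm a}$ and $X(t/T,\chi_{\rm a})$ equal $X+T(\mathsf DX)Y_1+O(T^2)$, evaluated at $(t/T,\bar\chi)$.
The difference $v=\chi-\chi_{\rm a}$ therefore obeys
\begin{equation}
i\hbar\partial_tv=h(t)v+\mathcal N_k(\chi)-\mathcal N_k(\chi_{\rm a})+O(T^2),
\label{error}
\end{equation}
with $v(0)=0$.
Here $h$ is the one-body operator in Eq.~(\ref{Ek}), and $\mathcal N_k$ collects the cubic terms.

The operator $h$ is Hermitian.
Since $k$ is bounded and $|\nabla V|+|\nabla\beta|\le c(1+r)$, we have $\|[h,\bm r^a\partial^{a'}]v\|_{L^2}\le c\|v\|$ for $|a|+|a'|\le2$.
The kernels $We^{\pm ikz}$ have Fourier transforms $\hat W(\bm p\mp k\hat z)$, which are bounded by $8\pi/3$.
Convolution with them is thus bounded on the Sobolev space $H^2$, uniformly in $k$.
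In three dimensions, the Sobolev inequalities give $\|wv\|\le c\|w\|_{H^2}\|v\|$.
Hence $\mathcal N_k$ is Lipschitz on bounded sets of $\|\cdot\|$, uniformly in $k$.
These bounds give a solution for as long as its norm stays finite.
They also give $d\|v\|/dt\le c\|v\|+cT^2$ while $\|v\|\le1$.
Gronwall's inequality yields $\|v\|\le cT^2$ up to $t_*$ for small $T$.
Since $\chi_{\rm a}-\bar\chi$ is $O(T)$ and vanishes at $t=nT$, Eq.~(\ref{avg}) follows.

Our main result is obtained by applying Eq.~(\ref{avg}) to the two runs.
For $C=0$ they have the same averaged energy and hence the same $\bar\chi$.
Thus, at $t=nT\le t_*$,
\begin{equation}
\Delta(\bm r,t)=O(T^2)\qquad\text{without the MDDI}.
\label{null}
\end{equation}
This holds for any $V$ and $\beta$ in the above class, any $q$, any scattering lengths, and any smooth, rapidly decreasing initial state.
In particular, trap asymmetry, a stray static gradient, and an imperfect $\pi/2$ pulse cannot produce a signal in the limit $T\to0$.
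With the MDDI and the initial state $\phi\xi$, the average of Eq.~(\ref{rate}) gives instead
\begin{equation}
\Delta(\bm r,t)=t\,\langle\tau_k(\bm r)\rangle+O(t^2)+O(T^2).
\label{signal}
\end{equation}
Whenever $\langle\tau_k\rangle\ne0$, the ratio of signal to background at a fixed small $t$ grows at least as fast as $T^{-2}$, however small $\Lambda$ is.

It remains to show that $\langle\tau_k\rangle$ can be made substantial.
From Eqs.~(\ref{W}) and (\ref{J}), $\hbar\mathcal J=-dU/dk$ with
\begin{equation}
U(k)=\pi CF^2\int\frac{d\bm p}{(2\pi)^3}\,
\frac{|\hat\rho(\bm p)|^2\,p_\perp^2}{p_\perp^2+(p_z+k)^2}.
\end{equation}
Up to a constant, this is the dipolar energy of the helix, which has been evaluated for layers and Gaussian tubes in Refs.~\cite{Kjall,Scheiermann}.
For every density profile, $U(0)>0$ and $U(\infty)=0$, so $\mathcal J$ takes positive values.
The integral in Eq.~(\ref{J}) converges absolutely.
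Hence $\mathcal J$ is continuous, odd, and, by the Riemann-Lebesgue lemma, zero at infinity.
It attains a maximum $\mathcal J_{\max}>0$.

Consider the two-level waveform that equals $k_1$ for a fraction $1-\eta$ of the period and equals $-k_2$ for the central fraction $\eta<1/2$, with $\eta k_2=(1-\eta)k_1$.
It satisfies Eq.~(\ref{wave}).
If $k_1$ maximizes $\mathcal J$, then
\begin{equation}
\langle\mathcal J\rangle=(1-\eta)\mathcal J(k_1)-\eta\mathcal J(k_2)
\ge(1-2\eta)\mathcal J_{\max}.
\label{opt}
\end{equation}
No waveform can give more than $\mathcal J_{\max}$, so this choice is optimal as $\eta\to0$.
The background is removed at an arbitrarily small cost in the initial dipolar rate.

The texture can be calculated explicitly for an elongated, axially symmetric cloud.
Let $\tilde\rho(p,z)$ be the Fourier transform of $\rho$ in $x$ and $y$.
For $\zeta\ne0$, the corresponding transform of $W$ is $-2\pi pe^{-p|\zeta|}$.
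The rate at which the MDDI transfers spin across the plane $z=z_0$ is $j=\int_{z>z_0}\tau_k\,d\bm r$.
Pairs of points on the same side cancel by antisymmetry, which leaves
\begin{align}
j(z_0)={}&\frac{CF^2}{2\hbar}\int_{z_0}^\infty dz\int_{-\infty}^{z_0}dz'\,\sin k\zeta\nonumber\\
&\times\int_0^\infty dp\,p^2e^{-p\zeta}\tilde\rho(p,z)\tilde\rho(p,z').
\end{align}
Now let the length of the cloud tend to infinity at fixed $k$ and fixed cross section.
Since $W=O(\zeta^{-3})$, dominated convergence lets us evaluate both densities at $z_0$.
Using $\int_0^\infty\zeta e^{-p\zeta}\sin k\zeta\,d\zeta=2pk/(p^2+k^2)^2$, we obtain
\begin{equation}
j(z)=\frac{CF^2}{\hbar}\,k\int_0^\infty dp\,\frac{p^3\tilde\rho(p,z)^2}{(p^2+k^2)^2}.
\label{flux}
\end{equation}
The ratio $j/k$ decreases strictly with $|k|$.
Thus every two-level waveform with $k_2>k_1>0$ gives $\langle j\rangle>0$ throughout the cloud.

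A TF cloud has the line density $\lambda=(15N/16R)(1-z^2/R^2)^2$ and the local radius $r_c=\kappa R(1-z^2/R^2)^{1/2}$, and $\tilde\rho=8\lambda J_2(pr_c)/(pr_c)^2$.
We use the Bessel integrals $\int_0^\infty J_2^2\,dx/x=1/4$ and $\int_0^\infty xJ_2^2\,dx/(x^2+y^2)=I_2(y)K_2(y)$ for $y>0$ \cite{GR}.
Partial fractions then give
\begin{equation}
\int_0^\infty\frac{J_2(x)^2\,dx}{x(x^2+y^2)}=\frac{1-4I_2(y)K_2(y)}{4y^2}.
\end{equation}
Differentiating with respect to $y$ produces the integral in Eq.~(\ref{flux}).
The magnetization per atom $F_z(z)=\lambda^{-1}\int f_z\,dx\,dy$, which is the quantity measured in Ref.~\cite{Eto}, therefore starts to grow at the rate
\begin{align}
\partial_tF_z&=-\frac{8CF^2}{\hbar\lambda}\,
\frac{\partial}{\partial z}\Big[\frac{\lambda^2}{r_c}\langle\Phi(kr_c)\rangle\Big],
\label{texture}\\
\Phi(y)&=-\frac{d}{dy}\,\frac{1-4I_2(y)K_2(y)}{y^2},\nonumber
\end{align}
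where $\Phi$ is continued to $y<0$ as an odd function.
This profile has no adjustable parameter.

As an example, take the cloud of Ref.~\cite{Eto} with $\eta=1/6$ and $k_1=1/\kappa R=0.18$ $\mu$m$^{-1}$, so that $k_2=5k_1$.
Each jump between the two levels needs a gradient pulse of area 2.5 mG\,s/cm.
From $\Phi(1)=0.0527$ and $\Phi(5)=0.0075$ we get $\langle\Phi\rangle=0.043$ at the center.
This is 81\% of the value for a static helix of wave number $k_1$.
To leading order in the aspect ratio, $\langle j(0)\rangle=6.4\times10^5$ s$^{-1}$.
The static helix would also carry an opposite kinetic flux of $1.5\times10^6$ s$^{-1}$, which has now been removed.
The mean magnetization per atom in each half of the cloud initially changes by $3.3$ per second, to be compared with the projection noise $\sqrt{F/N}=2\times10^{-3}$.

For weak dipolar coupling, the averaged dynamics can be solved beyond the initial stage.
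Take $\beta=0$ and $\bar q=0$.
For $F=2$ $^{87}$Rb, $q$ is negative, and in our example $\bar q$ vanishes at a bias field of about 0.37 G.
Let $\phi$ be the ground state of the polarized gas at $C=0$, with chemical potential $\mu$ and coupling $g=4\pi\hbar^2a_{2F}/M$.
Write $\bar\chi=e^{-i\mu t/\hbar}(\phi\xi+w\xi_1+\cdots)$, where $\xi_1=\sqrt{2/F}\,S_z\xi$ has $S_x=F-1$.
To first order, $f_z=\sqrt{2F}\,\phi\,{\rm Re}\,w$.

The perturbation $w\xi_1$ is an infinitesimal local spin rotation, so the contact interaction acts on it as $g\phi^2$.
It does not mix with the other components, which have different $S_x$ \cite{Ho}.
The dipolar source follows from Eq.~(\ref{b}) and $S_y\xi=-iS_z\xi$.
Hence, to first order in $C$,
\begin{equation}
\partial_tw=-\frac i\hbar h_0w+\frac{\langle\tau_k\rangle}{\sqrt{2F}\,\phi},
\end{equation}
with $h_0=-\hbar^2\nabla^2/2M+V+g\phi^2-\mu$.
In terms of the real orthonormal magnon modes, $h_0u_l=\hbar\omega_lu_l$, the solution at any fixed time is
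\begin{equation}
f_z=\phi\sum_{l\ge1}u_l\,\frac{\sin\omega_lt}{\omega_l}
\int d\bm r\,\frac{u_l\langle\tau_k\rangle}{\phi}+O(C^2).
\label{alltime}
\end{equation}
The zero mode $u_0\propto\phi$ is absent because $\int\tau_k\,d\bm r=0$.
The spin-dependent scattering lengths do not enter.
If the waveform is multiplied by the slow sign $\sigma(t)={\rm sgn}\cos\omega_lt$, the time factor of mode $l$ becomes
\begin{equation}
\int_0^tdt'\,\sigma(t')\cos\omega_l(t-t')=\frac2\pi t\cos\omega_lt+O(1).
\end{equation}
At first order in $C$, the texture can thus be amplified resonantly without driving the background.

The separation does not depend on the mean-field approximation or on zero temperature.
Consider the $N$-body Hamiltonian in a harmonic trap with a static linear $\beta$ and bounded pair potentials that conserve the total $S_z$ of the pair.
These consist of a part of short range $r_0$ and the MDDI, cut off at short distance.
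The transformed Hamiltonians $H_k$ are self-adjoint on a common domain, because the term linear in momentum is infinitesimally bounded relative to the oscillator Hamiltonian.
Trotter's formula states that $(e^{-iH_1t/n}e^{-iH_2t/n})^n\to e^{-i(H_1+H_2)t}$ strongly if $H_1$, $H_2$, and their sum are self-adjoint \cite{RS}.
For the two-level waveform, the evolution of every initial density matrix therefore converges to that generated by $\langle H_k\rangle$ as $T\to0$.

In $\langle H_k\rangle$, a collision that exchanges $\nu$ units of spin carries the factor $\langle e^{\pm i\nu k\zeta}\rangle$.
Only the imaginary part of this factor distinguishes the two runs.
Because $\langle k\rangle=0$, it obeys
\begin{equation}
|\langle\sin\nu k\zeta\rangle|\le\tfrac16|\nu\zeta|^3\langle|k|^3\rangle .
\end{equation}
The chiral part of the short-range interaction is thus suppressed by $(kr_0)^3$, which is about $10^{-7}$ for $k=1$ $\mu$m$^{-1}$ and $r_0=5$ nm.
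For spins polarized along $x$ in any orbital state, including a thermal one, the dipolar rate is still given by Eq.~(\ref{tau}), with $\rho\rho'$ replaced by the pair density.

Several limitations should be noted.
Equation~(\ref{avg}) is asymptotic.
Its constant may grow exponentially with $t_*$, and we have not determined how short $T$ must be in a given apparatus.
The pulses must also remain long compared with the Larmor period, and the transverse field components that accompany a gradient have been neglected.
Equation~(\ref{texture}) is an initial rate, and Eq.~(\ref{alltime}) need not hold at late times when $\Lambda$ is of order one.
Finally, an error in the mean twist that reverses with the waveform is not rejected.
It adds the flux $-\hbar\langle k\rangle F\lambda/2M$, which in our example is about 2\% of the signal for $\langle k\rangle=0.01k_1$.
This error is linear in the density, whereas the dipolar flux is quadratic.

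In conclusion, an asymmetric ac field gradient produces a longitudinal spin texture whose waveform-odd part is purely dipolar in the limit of fast driving.
The nondipolar background falls as the square of the period, while the initial dipolar rate can approach the maximum available from any helix.
The texture could therefore be attributed to the MDDI without comparison to simulations, including in clouds where a static gradient would hide it.

\begin{thebibliography}{99}
\bibitem{Seul} M. Seul and D. Andelman, Science \textbf{267}, 476 (1995).
\bibitem{Deville} G. Deville, M. Bernier, and J. M. Delrieux, Phys. Rev. B \textbf{19}, 5666 (1979).
\bibitem{Warren} W. S. Warren \textit{et al.}, Science \textbf{262}, 2005 (1993).
\bibitem{Chomaz} L. Chomaz \textit{et al.}, Rep. Prog. Phys. \textbf{86}, 026401 (2023).
\bibitem{Kawaguchi} Y. Kawaguchi, H. Saito, and M. Ueda, Phys. Rev. Lett. \textbf{98}, 110406 (2007).
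\bibitem{Eto} Y. Eto, H. Saito, and T. Hirano, Phys. Rev. Lett. \textbf{112}, 185301 (2014); arXiv:1402.7071.
\bibitem{Marti} G. E. Marti \textit{et al.}, Phys. Rev. Lett. \textbf{113}, 155302 (2014).
\bibitem{Saito} H. Saito and M. Kunimi, arXiv:1502.04161.
\bibitem{Lepoutre} S. Lepoutre \textit{et al.}, Phys. Rev. Lett. \textbf{121}, 013201 (2018).
\bibitem{Scheiermann} D. Scheiermann, H. Hiyane, R. Lopes, and L. Santos, arXiv:2612.06086.
\bibitem{EtoPulse} Y. Eto \textit{et al.}, arXiv:1405.0347.
\bibitem{Lee} T. E. Lee, arXiv:1608.01326.
\bibitem{Struck} J. Struck \textit{et al.}, Phys. Rev. Lett. \textbf{108}, 225304 (2012); for a spin-dependent version, see J. Struck, J. Simonet, and K. Sengstock, arXiv:1407.1953.
\bibitem{Nishad} N. Nishad, A. Keselman, T. Lahaye, A. Browaeys, and S. Tsesses, arXiv:2306.07041.
\bibitem{Giovanazzi} S. Giovanazzi, A. G\"orlitz, and T. Pfau, Phys. Rev. Lett. \textbf{89}, 130401 (2002).
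\bibitem{Sanders} J. A. Sanders, F. Verhulst, and J. Murdock, \textit{Averaging Methods in Nonlinear Dynamical Systems} (Springer, New York, 2007).
\bibitem{Kjall} J. A. Kj\"all, A. M. Essin, and J. E. Moore, arXiv:0909.1751.
\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \textit{Table of Integrals, Series, and Products} (Academic, Amsterdam, 2007), Secs. 6.541 and 6.574.
\bibitem{Ho} T.-L. Ho, Phys. Rev. Lett. \textbf{81}, 742 (1998); T. Ohmi and K. Machida, J. Phys. Soc. Jpn. \textbf{67}, 1822 (1998).
\bibitem{RS} M. Reed and B. Simon, \textit{Methods of Modern Mathematical Physics I} (Academic, New York, 1980), Theorem VIII.30.
\end{thebibliography}

\end{document}
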